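# Convergence without nondegeneracy for time-periodic reaction–diffusion equations on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every bounded solution of $u_t=u_{xx}+f(t,u)$ on $\mathbb R$ with nonnegative, compactly supported initial data converges to a time-periodic solution. Here $f$ is periodic and measurable in $t$, locally Lipschitz in $u$, and $f(t,0)=0$. This proves a conjecture of Ding and Matano, under weaker regularity than they assume. We also prove uniqueness and instability results for the nonconstant limits, and deduce a sharp threshold theorem for possibly degenerate bistable equations.

## 1. Introduction

We study
$$u_t=u_{xx}+f(t,u),\qquad x\in\mathbb R,\tag{1}$$
under the following standing hypothesis.

**(F)** The function $f:\mathbb R\times[0,\infty)\to\mathbb R$ is measurable and $T$-periodic in $t$, locally Lipschitz in $u$ uniformly in $t$, and $f(t,0)=0$.

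A solution $u$ is *admissible* if it is bounded on $\mathbb R\times(0,\infty)$ and its initial datum $u_0\in L^\infty(\mathbb R)$ is nonnegative and compactly supported.

A *periodic solution* is a bounded nonnegative solution $V$ on $\mathbb R^2$ that is $T$-periodic in $t$. It is *flat* if it is independent of $x$. It is a *ground state* centred at $x_0$ if it is even about $x_0$ and $V_x<0$ for $x>x_0$. The *base* of a ground state is the flat periodic solution $p(t)=\lim_{|x|\to\infty}V(x,t)$.

### Previous results

For locally Lipschitz $f=f(u)$, Du and Matano [4] proved that every admissible solution converges to a steady state. They also obtained sharp thresholds, extending work of Zlatoš [8].

For time-periodic $C^1$ nonlinearities with $f_u(t,0)<0$, Feireisl and Poláčik [5] proved convergence of orbits that are relatively compact in $C_0(\mathbb R)$. Poláčik [7] proved sharp thresholds for nonautonomous equations in which $0$ is linearly stable and $f$ lies between two autonomous bistable nonlinearities.

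To my knowledge, the best general result for (1) is due to Ding and Matano [3]. In addition to (F), they assume:

**(Reg)** $f$ is locally Hölder continuous and $C^1$ in $u$, and $f_u$ is locally Lipschitz in $u$ uniformly in $t$.

Their Theorem 1.1 says that an admissible solution either converges, or has a limit set made up of several ground states with a common base and heteroclinic connections between them. They exclude the second alternative for combustion nonlinearities, and in their Theorem 1.4 under the following condition.

**(H)** For every flat periodic solution $p$, either $\int_0^Tf_u(t,p(t))\,dt<0$, or all solutions of $y'=f(t,y)$ starting slightly above $p(0)$ satisfy $y(T)\ge y(0)$.

Condition (H) fails, for example, for $f=u^2(1-u)(u-a(t))$ when $a$ has positive mean. In [3, Remark 1.3] they conjecture that (H) is unnecessary and suggest that (Reg) could be weakened.

### New results

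We remove both (H) and (Reg).

**Theorem 1.** *Assume (F). For every admissible solution $u$ there is a periodic solution $V$, either flat or a ground state, such that*
$$u(\cdot,t)-V(\cdot,t)\to0\quad\text{in }C^2_{\rm loc}(\mathbb R)\quad\text{as }t\to\infty .$$

We call $V$ the *limit* of $u$. A periodic solution is *attainable* if it is the limit of some admissible solution. Write $V\preceq W$ if $\sup_xV(x,t)\le\inf_xW(x,t)$ for all $t$.

**Theorem 2.** *Assume (F).*

*(a) Let $V$ be an attainable ground state, and let $W$ be an attainable solution that is not a spatial translate of $V$. Then $W\preceq V$ or $V\preceq W$. In particular, up to translation, there is at most one attainable ground state with a given base, and there are at most countably many in all.*

*(b) Let $u,\tilde u$ be admissible, with $u_0\le\tilde u_0$ and $u_0\ne\tilde u_0$ in $L^\infty$. If one of their limits $V,\tilde V$ is a ground state, then $V\preceq\tilde V$. In particular, in a totally ordered family of distinct admissible solutions, all but countably many have flat limits.*

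As in [3], call $f$ *bistable* if the flat periodic solutions are exactly $0<q<P$, with $0$ stable from above and $P$ stable from below for $y'=f(t,y)$.

**Corollary 3.** *Let $f$ be bistable and satisfy (F) and (Reg). Let $(u^\lambda)_{\lambda>0}$ be admissible solutions with $u_0^\lambda\le u_0^\mu$ and $u_0^\lambda\ne u_0^\mu$ for $\lambda<\mu$. Then there is $\lambda^*\in[0,\infty]$ such that $u^\lambda$ has limit $0$ for $\lambda<\lambda^*$ and limit $P$ for $\lambda>\lambda^*$.*

*Suppose also that $0<\lambda^*<\infty$, that $u_0^\lambda\le P(0)$ for all $\lambda$, and that $\lambda\mapsto u_0^\lambda$ is continuous in $L^1$. Then the limit of $u^{\lambda^*}$ is a ground state with base $0$. Up to translation, it is independent of the family.*

Sharpness was anticipated in [3, Remark 1.8] when $0$ is linearly stable and a ground state is assumed to exist. Neither assumption is needed here.

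### Method

Ding and Matano use (H) to prove that a ground state is determined by its base, up to translation. We do not prove this for arbitrary ground states. Instead, we deform the tail of a ground state $V$ into a periodic supersolution whose horizontal displacement from $V$ tends to $+\infty$ or to $-\infty$. If $V$ is the highest element of a limit set, compact support of $u_0$ excludes $-\infty$. In the remaining case, the supersolution traps $u$ once $u$ comes near a lower periodic solution, so $u$ cannot return to $V$.

The dichotomy is a periodic version of the classical scale-function test for recurrence of a one-dimensional diffusion. We also use a Hopf–Cole logarithm and the sliding method [2]. Lemmas 4, 5 and 9 adapt arguments from [3, 4]. We include their proofs because our hypotheses are weaker.

## 2. Preliminaries

### Standard tools

We use the maximum principles and parabolic estimates in [6]. Solutions belong to $W^{2,1}_{s,\rm loc}$ for all finite $s$, and differential inequalities hold almost everywhere.

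The difference of two bounded solutions of (1) satisfies an equation
$$w_t=w_{xx}+c(x,t)w,\qquad c\in L^\infty.\tag{2}$$
So does a bounded solution $u$ itself and, by difference quotients, so does $u_x$. Hence, for $t\ge1$, the functions $u,u_x,u_{xx}$ are bounded and uniformly Hölder continuous, and $u_t$ is bounded. Convergence of solutions will mean locally uniform convergence together with the first two $x$-derivatives.

**Periodic Harnack estimate.** Let $w\ge0$ be $T$-periodic in $t$. Suppose that on $(y-2\rho,y+2\rho)\times\mathbb R$ it solves one of the following:

- $w_t=w_{xx}+\beta w_x+cw$, with $\beta,c$ bounded;
- $w_t=(w_x+\beta w)_x$ in the weak sense, with $\beta$ bounded in the parabolic Hölder space $C^\alpha$.

Then, on $Q=[y-\rho,y+\rho]\times\mathbb R$,
$$\|w\|_{C^\alpha(Q)}+\|w_x\|_{C^\alpha(Q)}\le C\inf_Qw.\tag{3}$$
The constant depends only on $\rho$, $T$, $\alpha\in(0,1)$ and the bounds on the coefficients. Indeed, periodicity removes the time lag in Harnack's inequality, and one then applies the interior $L^s$ or $C^{1+\alpha}$ estimate.

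**Zeros.** Let $w\not\equiv0$ be a bounded solution of (2) on $\mathbb R\times J$, where $J$ is an open interval. We use the following results of Angenent [1].

**(Z1)** The zeros of each $w(\cdot,t)$ are isolated. If $w(\cdot,t_0)$ has finitely many zeros, then multiple zeros occur at only finitely many later times.

**(Z2)** If $w\ne0$ on $\{x_1,x_2\}\times[t_1,t_2]$, the number of zeros in $[x_1,x_2]$ is nonincreasing on $[t_1,t_2]$. It drops strictly across every time at which one of these zeros is multiple.

In particular, $w$ cannot have a multiple zero at a fixed point throughout a time interval. We also need a consequence observed in [4].

**(Z3)** Suppose that $w_n\to w$ and $\partial_xw_n\to w_x$ locally uniformly, all these functions being continuous. If, on each compact set, $w_n$ has only simple zeros in $x$ for large $n$, then $w$ has only simple zeros.

To see this, surround a multiple zero of $w$ by a rectangle as in (Z2), with only simple zeros at times $t_1,t_2$. For large $n$, the zero count of $w_n$ is constant on $[t_1,t_2]$ and agrees with that of $w$ at both ends. This contradicts the strict drop.

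### The limit set

Let $u\not\equiv0$ be admissible. Let $[a_-,a_+]$ be the convex hull of the essential support of $u_0$, and put $m=(a_-+a_+)/2$.

If $\Gamma_t$ is the heat kernel and $K$ is a Lipschitz constant for $f$ on $[0,\sup u]$, then
$$e^{-Kt}\,\Gamma_t*u_0\le u(\cdot,t)\le e^{Kt}\,\Gamma_t*u_0.$$
Thus $u>0$ for $t>0$, and $u\to0$ as $|x|\to\infty$, uniformly on bounded time intervals. Moreover, for fixed $t>0$,
$$\log u(x,t)=-\frac{x^2}{4t}+\frac{a_\pm x}{2t}+o(|x|)\qquad(x\to\pm\infty).\tag{4}$$

For $\lambda>a_+$, comparison on $x>\lambda$ gives $u(x,t)\le u(2\lambda-x,t)$. The same argument applies on the left. Hence
$$u_x\ge0\ \text{ for }x\le a_-,\qquad u_x\le0\ \text{ for }x\ge a_+.\tag{5}$$

Let $\Omega(u)$ be the set of limits of sequences $u(\cdot,\cdot+n_jT)$, with integers $n_j\to\infty$. It is a nonempty compact set of solutions on $\mathbb R^2$, invariant under time translation by $\pm T$.

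**Lemma 4.**

*(a) Let $v\in\Omega(u)$, let $\lambda\ne m$, and let $W$ be a periodic solution. Each of the functions*
$$v(2\lambda-x,t)-v(x,t),\qquad v(x,t+T)-v(x,t),\qquad v(x,t)-W(x,t)$$
*either vanishes identically or has only simple zeros at every time.*

*(b) After a translation in $x$, every $v\in\Omega(u)$ is either independent of $x$, or even in $x$ with $v_x<0$ for $x>0$.*

*(c) After this translation, there is a periodic $V\in\Omega(u)$ such that $v(0,t)<V(0,t)$ for all $t$ and all $v\in\Omega(u)\setminus\{V\}$. If $\Omega(u)\ne\{V\}$, then $\Omega(u)$ contains another periodic solution.*

*Proof.* (a) By (3), either $W\equiv0$ or $W\ge c\,e^{-C|x|}$ with $c>0$. By (4), the three corresponding differences formed with $u$ are nonzero for large $|x|$ at time $1$. By (Z1), they have only simple zeros at all large times. Now apply (Z3).

(b) Suppose $v_x\not\equiv0$. Call $\lambda$ a *centre* if $v(2\lambda-x,t)\equiv v(x,t)$. Two centres would make $v$ periodic in $x$, and then (5) would give $v_x\equiv0$. So there is at most one centre.

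By (a), any zero $\lambda\ne m$ of any $v_x(\cdot,t)$ is a centre. By (5), every $v_x(\cdot,t)$ has a zero. If there is no centre different from $m$, then $v_x(m,t)=0$ for all $t$. In that case $v(2m-x,t)-v(x,t)$ has a multiple zero at $m$ for all $t$, so $m$ is a centre.

Thus there is exactly one centre $x_0$. If $x_0\ne m$, then $v_x(m,t)=-v_x(2x_0-m,t)\ne0$. So in all cases $x_0$ is the only zero of $v_x(\cdot,t)$, and (5) gives $v_x<0$ for $x>x_0$.

For each $\lambda\ne m$, the proof of (a) shows that $u_x(\lambda,t)$ has a fixed sign for large $t$. If two such elements $v$ had different centres, a point $\lambda\ne m$ between the centres would contradict this. We translate the common centre to $0$.

(c) If $v\in\Omega(u)$ is not periodic, then (a) and (b) show that $v(0,t+T)-v(0,t)$ never vanishes. Hence $v(0,0)$ lies strictly between $v(0,-T)$ and $v(0,T)$.

It follows that elements $V$ and $W$ which respectively maximize and minimize $v(0,0)$ over $\Omega(u)$ are periodic. For $v\ne V$, part (a) shows that $v(0,t)-V(0,t)$ never vanishes, so it is negative. If such a $v$ exists, then $W(0,0)<V(0,0)$. ∎

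**Lemma 5.** *Let $V$ be a ground state centred at $0$. Suppose that, for some $R>\max|a_\pm|$, we have $v(\pm R,t)<V(0,t)$ for all $v\in\Omega(u)$ and all $t$. Then there is $L>\max|a_\pm|$ such that*
$$u(x,t)\le V(|x|-L,t)\qquad(|x|\ge L,\ t>0).\tag{6}$$

*Proof.* By compactness, $u(\pm R,t)<V(0,t)$ for all $t$ beyond some $t_0$. By (5), $u(x,t)<V(0,t)$ for $|x|\ge R$ and $t\ge t_0$.

Since $u$ decays uniformly for $0<t\le t_0$, there is $L\ge R$ with $u(\pm L,t)<V(0,t)$ for all $t>0$. Now apply comparison on $x>L$ and on $x<-L$, where $u_0=0$. ∎

## 3. A periodic barrier

In this section $V$ is a ground state centred at $0$, with base $p$. For $z>0$, put
$$\varphi=-V_z(z,t)>0,\qquad B=\frac{\varphi_z}{\varphi}=\frac{V_{zz}}{V_z},\qquad \mathcal L=\partial_t-\partial_{zz}-2B\,\partial_z .$$
The function $\varphi$ solves an equation of the form (2). By (3), $B$ is bounded and uniformly Hölder continuous on $[b,\infty)\times\mathbb R$ for every $b>0$.

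**Lemma 6.** *For every $b>0$ there is a $T$-periodic function $\ell\in C^{2,1}([b,\infty)\times\mathbb R)$ such that*
$$\ell(b,t)=0,\qquad \mathcal L\ell=\ell_z^2,\qquad 0<|\ell_z|\le C,\qquad |\ell_{zz}|\le C|\ell_z|.\tag{7}$$
*As $z\to\infty$, either $\ell\to+\infty$ or $\ell\to-\infty$, uniformly in $t$.*

*Proof.* **Step 1: an increasing periodic solution of $\mathcal Lh=0$.** For $n>b+2$, solve $\mathcal Lh=0$ on $(b,n)$ with $h(b,t)=0$, $h(n,t)=1$, and the affine initial datum having these boundary values.

The solution stays in $[0,1]$, so $h_z\ge0$ at both endpoints. The function $k=h_z$ is a weak solution of
$$k_t=(k_z+2Bk)_z,\tag{8}$$
so $k\ge0$ by the maximum principle.

By the strong maximum principle, the time-$T$ map of this Dirichlet problem is a strict contraction in the supremum norm. Its iterates therefore yield a $T$-periodic solution $h_n$, nondecreasing in $z$ and positive for $z>b$.

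The functions $h_n/h_n(b+1,0)$ are locally uniformly bounded on $[b,\infty)\times\mathbb R$. This follows from (3) away from $z=b$, and from monotonicity near $z=b$. By Schauder estimates, a subsequence converges to a $T$-periodic $h\in C^{2,1}([b,\infty)\times\mathbb R)$ with
$$\mathcal Lh=0,\qquad h(b,t)=0,\qquad h(b+1,0)=1,\qquad k:=h_z\ge0 .$$
Estimate (3), applied to (8), gives $k>0$ for $z>b$. Hopf's lemma gives $k(b,t)>0$.

Now use (3) for $z\ge b+2$, and continuity and periodicity for $b\le z\le b+2$. This yields
$$|k_z|\le Ck,\qquad |h_t|=|k_z+2Bk|\le Ck,\qquad \sup_tk(z,t)\le C\big(h(z+1,0)-h(z,0)\big).\tag{9}$$

**Step 2: the dichotomy.** If $h(z,0)\to\infty$ as $z\to\infty$, put $G=1+h$. By (3), $G\to\infty$ uniformly in $t$.

Otherwise $h(z,0)$ increases to a finite limit $h_\infty$. By (9), both $k$ and $h_t$ tend to $0$ uniformly in $t$. Hence $h(z,t)\to h_\infty$ uniformly in $t$. In this case put $G=1-h/h_\infty$, which is positive and tends to $0$ uniformly.

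In both cases $\mathcal LG=0$, $G(b,t)=1$ and $G_z\ne0$. Moreover $|G_{zz}|\le C|G_z|$ by (9), and $|G_z|\le CG$ by (3) and compactness near $z=b$.

Set $\ell=\log G$. Then $\mathcal L\ell=\ell_z^2$ and $\ell_{zz}=G_{zz}/G-\ell_z^2$, and all the assertions follow. ∎

**Proposition 7.** *Suppose that $V\in\Omega(u)$ for an admissible $u$ satisfying (6), and let $b>0$. Then the function of Lemma 6 satisfies $\ell_z>0$ and $\ell\to+\infty$. Moreover, there is a bounded $T$-periodic function $S$ on $[0,\infty)\times\mathbb R$, with $S,S_x,S_{xx}$ continuous and $S_t$ locally bounded, such that:*

- **(S1)** *$S_t\ge S_{xx}+f(t,S)$ and $S_x<0$;*
- **(S2)** *$S(0,t)=V(b,t)$, and $S(x,t)\to p(t)$ as $x\to\infty$;*
- **(S3)** *for every $a\in\mathbb R$ there is $R_a>0$ such that $S(x,t)>V(x-a,t)$ for all $x\ge R_a$ and all $t$.*

*Proof.* For small $\kappa>0$, put
$$X(z,t)=z-b+\kappa\ell(z,t).$$
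By (7), we may assume that $\sigma:=\kappa\ell_z$ satisfies $|\sigma|\le1/2$. Then $X_z=1+\sigma$, and $X(\cdot,t)$ is a diffeomorphism of $[b,\infty)$ onto $[0,\infty)$. Define $S$ by
$$S(X(z,t),t)=V(z,t).$$
The stated regularity, the inequality $S_x<0$ and (S2) are immediate.

By the chain rule,
$$S_t=V_t-\frac{V_zX_t}{X_z},\qquad S_{xx}=\frac{V_{zz}}{X_z^2}-\frac{V_zX_{zz}}{X_z^3}.$$
At corresponding points, $f(t,S)=f(t,V)=V_t-V_{zz}$. Therefore
$$S_t-S_{xx}-f(t,S)=\frac{\varphi}{X_z}\left[X_t-\frac{X_{zz}}{X_z^2}-B\Big(X_z-\frac1{X_z}\Big)\right].$$
Since $X_z-X_z^{-1}=2\sigma-\sigma^2/(1+\sigma)$, the bracket equals
$$\kappa\mathcal L\ell+\kappa\ell_{zz}\Big(1-\frac1{(1+\sigma)^2}\Big)+\frac{B\sigma^2}{1+\sigma}.$$
By (7) and the boundedness of $B$, this is at least $(\kappa-C'\kappa^2)\ell_z^2$, with $C'$ independent of $\kappa$. Fixing $\kappa$ small proves (S1).

We now use the compact support of $u_0$. By (6),
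$$u(L+b,t)\le V(b,t)=S(0,t)\qquad(t>0).$$
Also $u_0=0$ on $(L+b,\infty)$. Comparison gives $u(x+L+b,t)\le S(x,t)$ for $x\ge0$ and $t>0$. Since $V\in\Omega(u)$, it follows that
$$V(X(z,t)+L+b,t)\le S(X(z,t),t)=V(z,t).$$
As $V(\cdot,t)$ is strictly decreasing on $(0,\infty)$, we obtain $X(z,t)+L+b\ge z$. This says $\kappa\ell\ge-L$.

Thus $\ell\to-\infty$ is impossible. Hence $\ell\to+\infty$, and $\ell_z$, which never vanishes, is positive.

Finally, if $x=X(z,t)$, then $x-z=\kappa\ell-b\to\infty$ as $x\to\infty$, uniformly in $t$. So $0<z<x-a$ for large $x$, which proves (S3). ∎

**Lemma 8.** *Let $V$ be as in Proposition 7. Let $W$ be a periodic solution such that, for some $L'$,*
$$W(x,t)\le W(0,t)<V(0,t)\ \text{ on }\mathbb R^2,\qquad W(x,t)\le V(x-L',t)\ \text{ for }x\ge L'.$$
*Then $W(x,t)\le p(t)$ on $\mathbb R^2$.*

*Proof.* Choose $b>0$ so small that $W(0,t)<V(b,t)$ for all $t$, and take the corresponding barrier $S$. Consider the closed set
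$$A=\{a\in\mathbb R:\ W(x+a,t)\le S(x,t)\text{ for all }x\ge0,\ t\in\mathbb R\}.$$

*The set $A$ is nonempty.* Take $R_0$ from (S3) and let $a=L'+R_0$. Then, for $x\ge0$,
$$W(x+a,t)\le V(x+R_0,t)<S(x+R_0,t)<S(x,t).$$

*The set $A$ is open.* Let $a\in A$. The function $S(x,t)-W(x+a,t)$ is a nonnegative supersolution of an equation of the form (2), and it is positive at $x=0$. By the strong maximum principle, it is positive everywhere.

By (S3), there is $R$ such that, for $x\ge R$ and $|a'-a|\le1$,
$$W(x+a',t)\le V(x+a-1-L',t)<S(x,t).$$
On the compact set $[0,R]\times[0,T]$, the strict inequality for $a$ persists for $a'$ near $a$. By periodicity, such $a'$ belong to $A$.

Hence $A=\mathbb R$. This means that $W(y,t)\le S(y-a,t)$ whenever $a\le y$. Let $a\to-\infty$ and use (S2). ∎

## 4. Proof of Theorem 1

For flat limits we use the following argument from [3, Proposition 4.2].

**Lemma 9.** *Let $u\not\equiv0$ be admissible and let $P$ be a positive flat periodic solution. Suppose that $u(\cdot,\tau)<P(\tau)$ for some $\tau>0$. Then there are $L,\varepsilon>0$ with the following property. If $\tilde u$ is a bounded nonnegative solution on $\mathbb R\times[0,\infty)$ with $|\tilde u-P|<\varepsilon$ on $[-L,L]\times[0,\tau]$, then $\tilde u\ge u$ for $t\ge\tau$.*

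*Proof.* Choose $L>\max|a_\pm|$ and then $\varepsilon>0$ so that
$$u(\pm L,t)\le P(t)-\varepsilon\quad(0<t\le\tau),\qquad u(x,\tau)\le P(\tau)-\varepsilon\quad(|x|\le L).$$
The first inequality and comparison give $u(\cdot,\tau)\le\tilde u(\cdot,\tau)$ on $|x|\ge L$. The second gives the same on $|x|\le L$. Apply comparison from time $\tau$ on. ∎

*Proof of Theorem 1.* We may assume $u\not\equiv0$. Translate as in Lemma 4(b), and take $V$ from Lemma 4(c). It suffices to prove that $\Omega(u)=\{V\}$.

Suppose not. Then there is a periodic $W\in\Omega(u)$ with
$$W(x,t)\le W(0,t)<V(0,t)\quad\text{on }\mathbb R^2 .$$

**Case 1: $V$ is flat.** By (5), the maximum of $u(\cdot,t)$ is attained in $[a_-,a_+]$. Since $W\in\Omega(u)$, we have $u(\cdot,\tau)<V(\tau)$ for some $\tau>0$.

Since $V\in\Omega(u)$, Lemma 9 applies to $\tilde u=u(\cdot,\cdot+NT)$ for some integer $N\ge1$. Thus $u(x,t+NT)\ge u(x,t)$ for $t\ge\tau$. Consequently $u(\cdot,\cdot+jNT)$ converges to some $v$ as $j\to\infty$.

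Every element of $\Omega(u)$ is then of the form $v(\cdot,\cdot+iT)$ with $0\le i<N$. One of these is the $T$-periodic function $V$, so all of them equal $V$. This is a contradiction.

**Case 2: $V$ is a ground state, with base $p$.** By Lemma 4, $v(\pm R,t)<V(0,t)$ for all $R>0$, all $t$ and all $v\in\Omega(u)$. Lemma 5 therefore gives (6).

Passing to the limit in (6) gives $W(x,t)\le V(x-L,t)$ for $x\ge L$. By Lemma 8, $W\le p$.

Fix $b>0$ and take $S$ from Proposition 7. By (6) and (S3), there is $R$ such that
$$u(x,t)<S(|x|,t)\qquad(|x|\ge R,\ t>0).$$
On $[-R,R]$ we have $W(x,0)\le p(0)<S(|x|,0)$. Since $W\in\Omega(u)$, there is an integer $n\ge1$ with
$$u(x,nT)\le S(|x|,nT)\qquad\text{for all }x\in\mathbb R.$$

The function $S(|x|,t)$ is a weak supersolution of (1) on the whole line. Indeed, (S1) holds on each side of the origin, and the corner contributes the positive measure $-2S_x(0,t)\,\delta_{x=0}$ to $-\partial_{xx}[S(|x|,t)]$. Comparison gives
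$$u(0,t)\le S(0,t)=V(b,t)\qquad(t\ge nT).$$
Since $V\in\Omega(u)$, this implies $V(0,t)\le V(b,t)$, which is false. ∎

## 5. Proof of Theorem 2

If the limit of $u$ is a ground state $V$ centred at $0$, then Lemma 5 gives (6). So Proposition 7 and Lemma 8 apply to every attainable ground state.

*Proof of (a).* Translate $V$ and $W$ separately so that both are even. They remain attainable. By Lemma 4(a), $V(0,t)-W(0,t)$ never vanishes.

Suppose first that $W(0,t)<V(0,t)$. We may assume $W\not\equiv0$. Apply Lemma 5 to $V$ and an admissible solution with limit $W$. Passing to the limit gives $W(x,t)\le V(x-L',t)$ for $x\ge L'$, for some $L'$. Lemma 8 now yields $W\preceq V$.

Suppose instead that $W(0,t)>V(0,t)$. If $W$ is flat, then $V\preceq W$. If $W$ is a ground state, exchange the roles of $V$ and $W$.

Thus attainable ground states that are not translates of one another have disjoint nonempty intervals $(\inf_xV(x,0),\sup_xV(x,0))$. The remaining assertions follow. ∎

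For part (b) we need a nonlinear instability statement.

**Lemma 10.** *Let $u,\tilde u$ be as in Theorem 2(b), and suppose that the limit $V$ of $u$ is a ground state centred at $0$. Then, for some $\delta>0$,*
$$\liminf_{t\to\infty}\big(\tilde u(\delta,t)-V(0,t)\big)>0 .$$

*Proof.* We build a subsolution by shifting $u$ near the origin and gradually undoing the shift in the right tail.

**Choice of parameters.** Let $K$ be a Lipschitz constant of $f$ on $[0,\sup u+1]$. Choose $r>0$ with $16Kr^2\le3$, and put $\eta(x)=(3r-x)_+^3$. Then
$$\eta''-K\eta\ge3(3r-x)_+\qquad(x\ge-r).\tag{10}$$
Take $\ell$ from Lemma 6 with $b=r$, writing $x$ for its space variable. By Proposition 7, $\ell_x>0$ and $\ell\to+\infty$.

Let $\chi$ be smooth, with $\chi=0$ for $x\le3r/2$ and $\chi=1$ for $x\ge2r$. Fix $\varepsilon>0$ so small that
$$\varepsilon\max_{[r,2r]\times\mathbb R}|\varphi\,\mathcal L(\chi\ell)|<3r,\qquad \varepsilon\eta(-r)<\min_tV_x(-r,t).\tag{11}$$
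Put $\theta=1-\varepsilon^2\chi\ell$, with $\theta=1$ for $x\le r$. Fix $R>\max(3r,a_+)$ such that $\theta(R,t)\le0$ for all $t$. For small $\delta>0$, define
$$\underline u(x,t)=u(x-\delta\theta(x,t),t)+\delta\varepsilon\eta(x),\qquad -r\le x\le R.$$

**The differential inequality.** The chain rule and the Lipschitz bound give
$$\underline u_t-\underline u_{xx}-f(t,\underline u)\le\delta\big[E-\varepsilon(\eta''-K\eta)\big],\tag{12}$$
where
$$E=-u_x(\theta_t-\theta_{xx})+u_{xx}(2\theta_x-\delta\theta_x^2)$$
and the derivatives of $u$ are evaluated at $(x-\delta\theta,t)$.

On $[-r,r]$ we have $E=0$, so the right side of (12) is nonpositive by (10).

On $[r,R]$, as $t\to\infty$ and $\delta\to0$, the difference between $E$ and
$$\varphi\,\mathcal L\theta=-\varepsilon^2\varphi\,\mathcal L(\chi\ell)$$
tends to $0$ uniformly. The continuous $T$-periodic function $\varphi\mathcal L\theta-\varepsilon(\eta''-K\eta)$ is strictly negative on $[r,R]\times\mathbb R$. On $[r,2r]$ this follows from (10) and (11). On $[2r,R]$ it follows from (10) and $\mathcal L\ell=\ell_x^2>0$.

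Hence there are $t_1>0$ and $\delta_0\in(0,r)$ such that $\underline u$ is a subsolution for $t\ge t_1$ whenever $0<\delta\le\delta_0$.

**Comparison.** After increasing $t_1$ and decreasing $\delta_0$, the second inequality in (11) gives
$$\underline u(-r,t)=u(-r-\delta,t)+\delta\varepsilon\eta(-r)\le u(-r,t)\qquad(t\ge t_1).$$
By (5) and $\theta(R,t)\le0$, we also have $\underline u(R,t)\le u(R,t)$.

The strong maximum principle gives $\tilde u>u$ for $t>0$. We may therefore fix $\delta\le\delta_0$ so small that $\underline u(\cdot,t_1)\le\tilde u(\cdot,t_1)$ on $[-r,R]$. By comparison, $\underline u\le\tilde u$ for all $t\ge t_1$. At $x=\delta$ this reads
$$\tilde u(\delta,t)\ge u(0,t)+\delta\varepsilon\eta(\delta),$$
which proves the lemma. ∎

*Proof of (b).* Comparison gives $V\le\tilde V$. If $\tilde V$ were a translate of $V$, both would be ground states with the same maximum, contradicting Lemma 10. So part (a) applies.

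The alternative $\tilde V\preceq V$, together with $V\le\tilde V$, would force both solutions to be flat. Hence $V\preceq\tilde V$. Countability follows from disjointness of the ranges, as in (a). ∎

## 6. Proof of Corollary 3

We use two results of Ding and Matano, valid under (F) and (Reg).

- A positive flat periodic solution that is unstable from below for $y'=f(t,y)$ is not attainable [3, Theorem 1.5(i)].
- The base of a ground state is stable from above for this ODE, and lies strictly below another flat periodic solution [3, Corollary 3.4].

In the bistable case, $q$ is unstable from both sides. By Theorem 1 and these two results, each $u^\lambda$ has as its limit $0$, $P$, or a ground state with base $0$.

By comparison, the set $\Lambda_0$ of parameters with limit $0$ is an initial segment of $(0,\infty)$, and the set $\Lambda_1$ of parameters with limit $P$ is a final segment. By Theorem 2(b), at most one parameter lies in neither. This proves the first assertion.

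Under the additional hypotheses, let $K$ be a Lipschitz constant of $f$ on $[0,\max P]$. Then
$$\|u^\lambda(\cdot,t)-u^\mu(\cdot,t)\|_\infty\le \frac{e^{Kt}}{\sqrt{4\pi t}}\,\|u_0^\lambda-u_0^\mu\|_1.\tag{13}$$

Let $\lambda\in\Lambda_0$. By (5), $\sup_xu^\lambda(x,nT)<q(0)$ for some $n\ge1$. By (13), the same holds for $u^\mu$ when $\mu$ is near $\lambda$. Comparison with the ODE gives $\mu\in\Lambda_0$. So $\Lambda_0$ is open.

Let $\lambda\in\Lambda_1$. The strong maximum principle gives $u^\lambda(\cdot,T)<P(T)$. Take $L,\varepsilon$ from Lemma 9, with $u=u^\lambda$ and $\tau=T$. For some $N\ge1$,
$$|u^\lambda(\cdot,\cdot+NT)-P|<\varepsilon/2\quad\text{on }[-L,L]\times[0,T].$$
By (13), Lemma 9 applies to $\tilde u=u^\mu(\cdot,\cdot+NT)$ when $\mu$ is near $\lambda$. The limit of $u^\mu$ is then at least $P$, so it equals $P$. Thus $\Lambda_1$ is open.

It follows that $\lambda^*$ belongs to neither set, so the limit of $u^{\lambda^*}$ is a ground state with base $0$. By Theorem 2(a), this limit is independent of the family, up to translation. ∎
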